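# Exact parallel execution of a single Wang–Landau walker for computing the density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel implementations of the Wang–Landau algorithm add walkers, but each walker remains serial. Its acceptance test depends on the total energy and on a table that it keeps rewriting. We show that a single walker can be run in parallel without changing the law of its trajectory. Consider a short-range system with $N$ sites, $P$ processors and modification factor $f=e^\gamma$. For integer energies and an arbitrary table, the speedup is $\min\{P,N,\gamma^{-1/2}\}$ with checkerboard sweeps and $\min\{P,N^{2/3},\gamma^{-1/2}\}$ with the original random-site rule, up to logarithmic factors. For continuous systems we obtain a trade-off governed by the curvature of the table and by the number of attempts to leave the energy window. These gains multiply those of replica exchange. All results are proved, and no simulations are reported.

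**ALGORITHM SUMMARY**

*Nature of problem:* Parallelizing the successive steps of one flat-histogram walker.

*Solution method:* A path in energy is drafted in parallel, moves are attached to it, and two exact corrections restore the serial law.

*Restrictions:* Moves must be local, with bounded energy changes. Costs refer to shared memory and exact arithmetic.

## 1. Introduction

The density of states (DOS) $\Omega(E)$ determines the caloric curve and the heat capacity of a system, and the Wang–Landau (WL) algorithm [1] is a standard way to compute it. Moreno, Davis and Peralta [2] gave a modular implementation for lattice and atomistic models. It runs in parallel through replica exchange [3], with one walker in each of several overlapping energy windows. Other schemes let many walkers share their weights [4,5], or shorten the walk by breaking reversibility [6].

In all of these methods a walker takes one step at a time. Canonical simulations avoid this limit by domain decomposition. In a flat-histogram method, however, each move depends on the current total energy, "effectively serializing all updates within the same Markov chain", in the words of Gross et al. [5].

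General techniques for parallelizing one chain do not remove this obstacle. Prefetching [7] gains a factor of order $\log P$ on $P$ processors. Picard iteration gains the square root of the dimension for random walk Metropolis on log-concave targets [8]. The closest work is that of Liu and Yin [9], which follows Ref. [10]. They simulate $T$ sweeps of a fixed single-site dynamics in parallel time $O(\lambda(T+\log N))$, where $\lambda$ bounds an operator norm of the Dobrushin influence matrix. This covers a frozen and sufficiently smooth estimate of $\log\Omega$. For a rough estimate, every site can influence every other by an amount of order one. Then $\lambda$ is of order $N$ and the bound gives no speedup. WL estimates are noisy, and even the exact $\log\Omega$ of the square-lattice Ising model has second differences of order $\log N$ near the ground state.

In this work we parallelize the WL walker itself, including the update made after every step. For discrete models (Theorems 1 and 2) we assume nothing about smoothness, mixing or closeness to convergence, and the total number of operations stays within logarithmic factors of the serial one. To our knowledge these are the first polynomial speedups of a single walker under such conditions. Theorem 3 treats continuous systems.

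Several ingredients are borrowed. Moves are classified by energy change, as in the $n$-fold way [11]. Energy paths are generated by logarithmic reduction [12], in the spirit of parallel samplers for small chains [13,14]. Whole drafts are accepted or rejected at once, following Anari et al. [15]. We also use the closeness of sampling with and without replacement [16], and the fixed-point iteration with correlated sampling of Ref. [9].

Section 2 recalls the algorithm, and Section 3 describes the parallel procedure. Section 4 proves its cost for discrete and continuous systems, and Section 5 discusses the results.

## 2. A brief review of the Wang–Landau algorithm

A walker lives in an energy window and keeps a *table* $S(E)$, its current estimate of $\log\Omega(E)$. At step $t$ it proposes a move with energy increment $\Delta_t$ and draws $U_t$ uniformly from $[0,1]$. It accepts the move if $U_t\le A_S(E_{t-1},\Delta_t)$, where

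$$
A_S(E,\Delta)=\min\{1,e^{S(E)-S(E+\Delta)}\} \tag{1}
$$

if $E+\Delta$ lies in the window, and $A_S=0$ otherwise. It then adds $\gamma=\ln f$ to the table at the resulting energy. The value of $\gamma$ is halved when the histogram is flat [1], or decreased as $1/t$ [17]. If it follows a prescribed schedule within a sweep, $\gamma$ will denote its largest value in that sweep.

For discrete systems the energies are integers, and the table has an arbitrary finite entry at every integer of the window. For continuous systems the table is interpolated, as in Ref. [2]. We use linear interpolation between knots of spacing $w$ that include both ends of the window, and $\gamma$ is added at the nearest knot.

In both cases, $j$ steps raise $S$ at any energy by an amount between $0$ and $\gamma j$. Since $u\mapsto\min\{1,e^u\}$ is 1-Lipschitz, the table $S_j$ after $j$ steps satisfies

$$
|A_{S_j}(E,\Delta)-A_{S_0}(E,\Delta)|\le\gamma j . \tag{2}
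$$

This motivates the block length $B_\gamma=\max\{1,\lfloor(2\gamma)^{-1/2}\rfloor\}$, for which $1/B_\gamma=O(\sqrt\gamma)$.

## 3. Implementation

We use the shared-memory model with concurrent reads [18]. Real arithmetic, elementary functions and uniform random numbers have unit cost. *Work* is the total number of operations, and *depth* is the number of parallel steps. The notation $\tilde O$ hides powers of $\log N$. On $P$ processors the running time is $\tilde O(\text{work}/P+\text{depth})$.

All prefix products of $n$ elements under an associative operation cost $O(n)$ work. Sorting them costs $O(n\log n)$ work. Both have depth $O(\log n)$ [18].

### 3.1. Walkers

The system has $N$ sites on a graph of bounded degree, properly coloured with a bounded number of colours. A move changes the state of one site. Its proposal law and its increment depend only on that site and its neighbours, and are computed in constant time. Increments satisfy $|\Delta|\le D$. Implied constants may depend on these bounds, and we write $K=2D+1$.

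We consider two kinds of sweep.

- A **random-site sweep** makes $N$ steps, each at a uniformly chosen site. This is the original rule.
- A **checkerboard sweep** takes the colours in turn and visits the sites of each colour in uniformly random order.

For symmetric proposals and a fixed table, both preserve the distribution proportional to $e^{-S(E)}$. If the null move has positive probability, a checkerboard sweep can perform any single move, so both rules also connect the same configurations.

### 3.2. Energy paths

For the rest of Section 3 the energies are integers. We first need to simulate a walk in energy alone.

**Lemma 1.** *Consider a Markov chain on the integers with jumps of size at most $D$, whose transition probabilities can be evaluated in constant time. Its first $B$ steps can be sampled exactly with expected work $O(B\log 2B)$ and expected depth $O(\log^3 2B)$.*

*Proof.* Group the integers into cells of $D$ consecutive states, with the starting point in cell $0$. Close the cells around it into a ring of $2^H$ cells, where $2^H$ is the least power of two that is at least $2B+2$. This does not affect the first $B$ steps.

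At each step, send the chain to an absorbing state $\partial$ with probability $1/(2B)$. Its lifetime $\Lambda$ is geometric and independent of the path, and it survives $B$ steps with probability at least $1/2$. It therefore suffices to sample the killed chain, repeating until it survives.

Let $V_j$ consist of $\partial$ and the states in cells whose index is a multiple of $2^j$. Let $T_j$ be the transition matrix of the chain observed only in $V_j$. Apart from jumps to $\partial$, this chain moves within a cell or between consecutive cells of $V_j$.

For $b\in V_{j+1}$, let $r_b(c)$ be the probability that the chain started at $c\in V_j$ first meets $V_{j+1}$ at $b$, counting time zero. No two cells of $V_j\setminus V_{j+1}$ are consecutive. On each such cell $C$ we thus have

$$
r_b|_C=(I-T_j|_C)^{-1}\,T_j(\cdot,b)|_C ,
$$

and the inverse exists because of the killing. Moreover,

$$
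T_{j+1}(a,b)=\sum_{c\in V_j}T_j(a,c)\,r_b(c).
$$

These computations have constant size per cell. All the $T_j$ are obtained with work $O(B)$ and depth $O(H)$.

Now sample the path observed in $V_H$, and refine it one level at a time. Given the path in $V_{j+1}$, the segments between its consecutive entries are independent. A segment from $a$ to $b$ first goes to $c$ with probability $T_j(a,c)r_b(c)/T_{j+1}(a,b)$. It then goes from $c$ to $c'$ with probability $T_j(c,c')r_b(c')/r_b(c)$ until it reaches $b$.

Each segment, like the path in $V_H$, is thus a chain on a bounded number of states. To sample it, draw independent random maps realizing its transitions and compute their prefix compositions. Double the number of maps until absorption occurs. Treating all segments in parallel, one level costs $O(\Lambda)$ work and $O(\log^2 2\Lambda)$ depth. There are $O(\log 2B)$ levels, and $\Lambda$ is geometric with mean $2B$. ∎

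### 3.3. Running

The walker advances in blocks of at most $B\le B_\gamma$ steps. Let $\mathbb P$ be the law of the serial process with the table frozen at its value $S_0$ at the start of the block. Let $p_t$ be the conditional law of $\Delta_t$ given the past under $\mathbb P$.

We choose a distribution $q$ on $\{-D,\dots,D\}$ and a stopping time $1\le\sigma_0\le B$ such that

$$
p_t(k)\le 2q_k\quad(t\le\sigma_0),\qquad
\mathbb E_{\mathbb P}\sum_{t\le\sigma_0}\chi^2(p_t,q)\le\frac18 . \tag{3}
$$

Here $\chi^2(p,q)=\sum_{k:q_k>0}(p(k)-q_k)^2/q_k$.

The *draft* law $\mathbb Q$ differs from $\mathbb P$ only in that the increments are independent with law $q$. Given its increment, a move is drawn as under $\mathbb P$. If no such move exists, the step is *void*.

Under $\mathbb Q$ the energy is a Markov chain that jumps by $k\ne0$ with probability $q_kA_{S_0}(E,k)$, so Lemma 1 applies. Given the energy path, the pairs $(\Delta_t,U_t)$ are independent with explicit laws, and they are drawn in parallel.

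A block has three stages.

1. **Draft.** Sample from $\mathbb Q$ and compute $L_t=\prod_{s\le t}p_s(\Delta_s)/q_{\Delta_s}$. Let $\sigma$ be the smaller of $\sigma_0$ and the first time at which $L_t\notin(0,2)$.
2. **Correct the increments.** Keep the first $\sigma$ steps with probability $L_\sigma/4$. Otherwise return to stage 1.
3. **Correct the table.** For each kept step, compute the table entries it would read if all earlier visits had been recorded. Repeat its test with the same $U_t$. If some decision changes, reverse the first such decision and discard all later steps. Commit the remaining steps and their table updates.

Stage 3 amounts to sorting the visits and queries by energy and time and taking prefix sums. We call a block *complete* if $\sigma=\sigma_0$ and no decision is reversed.

**Lemma 2.** *Under Eq. (3), successive blocks produce exactly the law of the serial WL trajectory. Given the past, a block uses four drafts on average and is complete with probability at least $1/4$.*

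*Proof.* The first condition in Eq. (3) gives $L_\sigma<4$. It also shows that $L_\sigma$ is the density of $\mathbb P$ with respect to $\mathbb Q$ for the process stopped at $\sigma$. Stage 2 is therefore rejection sampling with success probability $1/4$, and its output has the stopped law $\mathbb P$.

The inputs, namely the proposals and the uniform numbers, have the same law in the frozen and the true process. The two processes agree until their first different decision, where stage 3 adopts the true one. The time of the cut is a stopping time for the inputs. Discarding later inputs and drawing them afresh from their conditional law therefore changes nothing. This proves exactness.

Relative entropy is at most $\chi^2$. By the chain rule and Pinsker's inequality, the laws $\mathbb P$ and $\mathbb Q$ stopped at $\sigma_0$ are within total variation distance $1/4$. For the event $F=\{L_\sigma\ge2\}$ we have $\mathbb Q(F)\le\mathbb P(F)/2$, so

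$$
\tfrac12\mathbb P(F)\le\mathbb P(F)-\mathbb Q(F)\le\tfrac14 .
$$

Hence $\mathbb P(\sigma<\sigma_0)\le1/2$. By Eq. (2), a decision is reversed with probability at most $\gamma B(B-1)/2\le1/4$. ∎

Two consequences will be used. By Wald's identity, stages 1 and 2 cost on average four times as much as one draft. Also, the expected number of blocks is at most four times the expected number of complete blocks. The same holds when blocks are weighted by their planned lengths $B$.

## 4. Cost of the computational procedures

### 4.1. Discrete models

The first result covers the Ising and Potts models and the quantum oscillators of Ref. [2], as well as the $\pm J$ spin glass.

**Theorem 1.** *For integer energies, any configuration and any table, a checkerboard WL sweep can be sampled exactly with expected work $O(N\log N)$ and expected depth*

$$
O\big((\log N+N\sqrt\gamma)\log^3N\big).
$$

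*Proof.* Consider one colour. Its sites are not adjacent, so we may draw all their proposals in advance, and the increments remain valid while this colour is processed.

Group the sites by increment and shuffle each group. Assign the $j$-th occurrence of increment $k$ to the $j$-th site of group $k$. A uniform order of the sites is obtained by drawing the increments from an urn without replacement. The blocks therefore need to handle only increments, and the accepted moves are applied together at the end.

If $n$ increments remain in the urn, let $q$ be their current frequencies and take

$$
\sigma_0=B=\min\big\{B_\gamma,\ \max\{1,\lfloor n/(3\sqrt K)\rfloor\}\big\}.
$$

For $B=1$ we have $p_1=q$, and Eq. (3) is trivial. Otherwise $B\le n/3$. After $t<B$ draws we then have $p_{t+1}(k)\le nq_k/(n-t)\le2q_k$. The hypergeometric mean and variance give

$$
\mathbb E_{\mathbb P}\,(p_{t+1}(k)-q_k)^2=\frac{q_k(1-q_k)\,t}{(n-1)(n-t)} .
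$$

Consequently,

$$
\mathbb E_{\mathbb P}\sum_{t\le B}\chi^2(p_t,q)\le\frac{KB(B-1)}{n(n-1)}\le\frac{KB^2}{n^2}\le\frac19 ,
$$

and Eq. (3) holds. The $p_t$ are computed by prefix sums, so a block has expected work $O(B\log2B)$ and expected depth $O(\log^32B)$.

A complete block either makes $B_\gamma$ steps or removes at least a fraction $1/(6\sqrt K)$ of the urn. There are thus $O(N\sqrt\gamma+\log N)$ complete blocks, of total length at most $N$. Lemma 2 finishes the proof. ∎

The random-site rule is harder, because each accepted move changes the increments available to later steps. For this rule we assume finitely many spin values and a fixed list of moves per site, each a map of the spin values. A step draws uniformly from all $M=\Theta(N)$ moves. The Ising and Potts models have this form.

**Theorem 2.** *For such a model with integer energies, any configuration and any table, a random-site WL sweep can be sampled exactly with expected work $\tilde O(N)$ and expected depth*

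$$
\tilde O\big(N^{1/3}+N\sqrt\gamma\big).
$$

*Proof.* Let $z$ bound both the number of sites on which an increment depends and the number of moves whose increment depends on a given site. Set

$$
h=\lceil\log_2M\rceil,\qquad B=\min\{B_\gamma,\lfloor N^{2/3}\rfloor\},\qquad \rho^2=\frac{M}{800\,zKhB}.
$$

We may assume $\rho\ge1$, since otherwise $N$ is bounded by a constant. The argument has three parts.

*Firstly, we choose the draft.* Let $n_k(t)$ count the moves with increment $k$ after $t$ steps of the block, so that $p_t(k)=n_k(t-1)/M$. Put

$$
v_k=\sqrt{n_k(0)}+\rho,\qquad q_k=v_k^2/|v|^2 ,
$$

where $|\cdot|$ is the Euclidean norm. Let $\sigma_0$ be the first time at which $|\sqrt{n_k(t)}-\sqrt{n_k(0)}|>\rho$ for some $k$, capped at $B$ and at the end of the sweep.

We have $M\le|v|^2\le(\sqrt M+\rho\sqrt K)^2\le2M$. Fix $t\le\sigma_0$ and write $u_k=\sqrt{n_k(t-1)}$. Then $0\le v_k-u_k\le2\rho$, which gives $p_t(k)\le2q_k$. Also,

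$$
|\sqrt{p_t}-\sqrt q|=\left|\frac u{|u|}-\frac v{|v|}\right|\le\frac{2|u-v|}{|u|}\le4\rho\sqrt{K/M}.
$$

Therefore

$$
\chi^2(p_t,q)\le(1+\sqrt2)^2\,|\sqrt{p_t}-\sqrt q|^2\le\frac{96K\rho^2}{M}\le\frac1{8B},
$$

which proves Eq. (3). Since $\rho\ge1$, we also have

$$
q_k\le\frac{(u_k+2\rho)^2}{M}\le\frac{9\rho^2}{M}\max\{n_k(t-1),1\}. \tag{4}
$$

*Secondly, we attach moves to the drafted increments and decisions.* Place the moves at the leaves of a binary tree of height $h$. Each node counts the moves of each increment below it. To select uniformly from a class $\mathcal M$, descend from the root using one uniform number per level. At a node whose children have counts $a$ and $b$, go left with probability $a/(a+b)$. An empty class returns a void step.

If the same numbers are used for two classes $\mathcal M$ and $\mathcal M'$, the selections differ with probability at most

$$
h\,\frac{|\mathcal M\,\triangle\,\mathcal M'|}{\max\{|\mathcal M|,1\}}. \tag{5}
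$$

This is clear if either class is empty. Otherwise, the descent for $\mathcal M$ reaches a given node with probability $(a+b)/|\mathcal M|$. At a node that both descents can reach,

$$
(a+b)\left|\frac a{a+b}-\frac{a'}{a'+b'}\right|\le|a-a'|+|b-b'| .
$$

Summing over the nodes of each level proves Eq. (5).

Fix independent descent numbers for every step, and start by guessing that all steps are void. In one round, each step $t$ repeats its selection in the configuration produced by the previous guesses for steps $1,\dots,t-1$. These guesses are applied with the drafted decisions, and a void step changes nothing.

A round has work $\tilde O(B)$ and polylogarithmic depth. Indeed, sorting the guessed moves by site and time, followed by prefix composition, gives all spin histories. Each move alters $O(zh)$ counters. After sorting these alterations and taking prefix sums, any counter at any time is available by binary search.

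Let $e_r$ count the steps $t\le\sigma$ whose guess after round $r$ differs from the true draft. Suppose that $e$ guesses before step $t$ are wrong. The guessed and true configurations then differ on at most $2e$ sites, so each class differs by at most $2ze$ moves.

Under $\mathbb Q$, the event $\{t\le\sigma\}$ and the guesses before $t$ depend only on the randomness of earlier steps. The increment $\Delta_t$ and its descent numbers are independent of that randomness. By Eqs. (4) and (5), on $\{t\le\sigma\}$ the new guess at $t$ is wrong with conditional probability at most $18zhK\rho^2e/M$. Summing over $t$ gives

$$
\mathbb E_{\mathbb Q}\,e_{r+1}\le\frac{18zhK\rho^2B}{M}\,\mathbb E_{\mathbb Q}\,e_r\le\frac12\,\mathbb E_{\mathbb Q}\,e_r .
$$

Thus $\mathbb Q(e_r>0)\le B2^{-r}$.

If two successive rounds agree on an initial segment, induction on $t$ shows that this segment is correct. The counts $n_k(t)$ and the ratios $L_t$ are then known on it. We stop as soon as such a segment contains $\sigma$, which takes $O(\log2B)$ rounds on average. Including the update of the tree, a block has expected work $\tilde O(B)$ and polylogarithmic expected depth.

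*Thirdly, we count the blocks.* The key fact is that a rare class can grow quickly but cannot shrink quickly. In the serial process, one step changes the increment of a given move with probability at most $z/N$. The expected negative part of the change in $n_k$ is therefore at most $zn_k/N$.

Since $\sqrt n-\sqrt{n'}\le(n-n')/\sqrt n$ for $n'<n$, the expected total decrease of $\sqrt{n_k}$ over a sweep is at most $z\sqrt M$. Its total increase exceeds its total decrease by at most $\sqrt M$. The expected total variation of all the $\sqrt{n_k}$ together is thus at most $K(2z+1)\sqrt M$. By Lemma 2, this bound applies to the committed trajectory.

A complete block makes $B$ steps, ends the sweep, or uses more than $\rho$ of this variation. The expected number of blocks is therefore at most

$$
4\left(\frac NB+1+\frac{K(2z+1)\sqrt M}{\rho}\right)=O\!\left(\frac NB+\sqrt{B\log N}\right)=\tilde O\!\left(\frac NB\right),
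$$

where the last step uses $B\le N^{2/3}$. Multiplying by the cost of a block gives both bounds. ∎

### 4.2. Continuous systems

For atomistic models we use the cell decomposition of Ref. [19]. A site is a cell, and a move displaces one atom within it. Moves that leave the cell are null, and the grid is shifted randomly between sweeps. With a cutoff $r_c$, cells of side $r_c$ suffice for the Lennard–Jones potential, and cells of side $2r_c$ for the embedded atom model. We impose a hard core of any fixed positive radius, which bounds both the occupation of a cell and the increments.

Lemma 1 is not available for real energies, so we compose the steps directly. We assume that $w$ is bounded below by a constant and that the slopes of $S$ are at most polynomial in $N$. Define

$$
\kappa(S)=\max_{|E-E'|\le D}|S'(E)-S'(E')| .
$$

Let $\bar\kappa$ be the expectation of the largest value of $\kappa$ during the serial sweep. Let $W$ be the expected number of proposals in that sweep that would leave the window.

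**Theorem 3.** *For any integer $1\le B\le\min\{N,B_\gamma\}$, a checkerboard WL sweep with real energies can be computed with expected work $\tilde O(N(1+\bar\kappa B))$ and expected depth $\tilde O(N/B+W)$. It gives the same trajectory as the serial algorithm with the same random numbers.*

*Proof.* For one colour, draw the order and the proposals in advance and condition on them. Consider a block of $b\le B$ steps that starts at energy $E_0$. Freeze the table, continue it linearly outside the window, and ignore the window for now. Step $t$ is then the map

$$
g_t(E)=E+\Delta_t\,\mathbf 1[U_t\le a_t(E)],\qquad a_t(E)=\min\{1,e^{S(E)-S(E+\Delta_t)}\}.
$$

The function $a_t$ is $\kappa$-Lipschitz. Only $O(b)$ knots are within reach, and the algorithm may compute $\kappa$ from these.

After $s$ steps the energy lies in $J_s=[E_0-sD,E_0+sD]$. Divide $J_s$ into the intervals, or *pieces*, on which the decisions of steps $s+1,\dots,t$ are constant. On each piece, $g_t\circ\dots\circ g_{s+1}$ is a translation.

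Suppose that a piece has image $I$. The next step splits it at the solutions of $a_{t+1}(E)=U_{t+1}$ in $I$. Their expected number is $\int_I|a_{t+1}'|\le\kappa|I|$. The images have total length $|J_s|\le2Db$, so by induction

$$
\mathbb E\,[\text{number of pieces}]\le1+2\kappa Db\,(t-s). \tag{6}
$$

We build these maps on a balanced binary tree over the $b$ steps. At a leaf, bisect $J_{t-1}$ recursively. An interval with length $\ell$ and midpoint $c$ is settled if $|U_t-a_t(c)|>\kappa\ell/2$, so it remains unsettled with probability at most $\kappa\ell$. Each of the $O(\log N)$ scales thus has $O(1+\kappa b)$ active intervals on average. Once $\ell\le w$, the exponent in $a_t$ has a bounded number of linear parts, and the equation is solved directly.

At an internal node, locate the image of each piece of the earlier child among the pieces of the later child by binary search. Write out the intersections using prefix sums. The two children depend on different uniform numbers, so their sizes are independent. Equation (6) and Jensen's inequality give expected work $\tilde O(b+\kappa b^2)$ and polylogarithmic expected depth for the whole tree.

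Descending the tree from $E_0$ yields all the energies. We then apply stage 3 of Section 3.3, now also enforcing the window. The committed steps coincide with the serial ones. Each block ends at a stopping time, so the uncommitted $U_t$ remain independent of the past and can be reused.

Start with $b=1$. Double $b$ after an uncorrected block, up to $B$ and the number of remaining steps, and reset it to $1$ after a correction. Every block commits at least one step, and a block with $b>1$ follows an uncorrected block at least half as long. The planned lengths therefore add up to at most $3N$ over the sweep, which proves the work bound.

If there are $C$ corrections, there are $O(N/B+(C+1)\log2B)$ blocks. A correction is caused either by the window or by a change in the table. Equation (2) gives $\mathbb E\,C\le W+\gamma(B-1)N\le W+N/B$, which proves the depth bound. ∎

Suppose that $\bar\kappa=O(1/N)$, as for a smooth extensive entropy, and that $\gamma=O(N^{-2})$ and $W=O(1)$. Then $B=\Theta(N)$ gives nearly linear work and polylogarithmic depth.

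If the slopes are merely bounded, however irregular, we may take $B\approx\sqrt P$. Up to logarithms, the speedup is then $\sqrt P$, provided that $\sqrt P\le\min\{N,B_\gamma,N/W\}$. Prefetching guarantees $\log P$ in this situation.

## 5. Concluding remarks

The dependence on the total energy does not force a WL walker to be serial. For discrete short-range models and $\gamma=O(N^{-2})$, a checkerboard sweep has polylogarithmic depth and uses only a logarithmic factor more operations than the serial sweep. This is a linear speedup on up to $N$ processors, apart from logarithms.

The restriction on $\gamma$ comes only from updating the table after every step. It disappears for multicanonical runs with fixed weights, and for any $f$ if the updates are deferred to the end of each sweep. It also fades during a long run. With $m$ energy levels and $\gamma=m/t$, summing Theorem 1 over $T$ steps gives depth $\tilde O(N+T/N+\sqrt{mT})$. For $m=O(N)$ and $T\ge N^3$, this is $\tilde O(T/N)$.

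Flatness tests and replica exchanges can be performed between sweeps, exactly as in a serial walker. Every window of the scheme of Ref. [2] can therefore be accelerated in this way. The resulting DOS and caloric curves have the same distribution as with serial walkers using the same sweep rule.

These results reduce the time per sweep, not the number of sweeps needed for convergence. They require access to local increments, which is more than the total-energy interface of Ref. [2] provides. They are also asymptotic. We have not implemented the procedures, and we do not expect a gain for systems as small as the benchmarks of that work. Two questions remain open: whether the exponent $2/3$ for the random-site rule can be raised at nearly linear work, and whether Theorem 1 extends to real energies with arbitrary tables.
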